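\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[A support theorem on $\R^n$]
{A short proof of the Narayanan--Samanta support theorem on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a compactly supported distribution on $\R^n$ and let
$f\in L^p(\R^n)$, $p\le 2n/(n-1)$. Narayanan and Samanta gave two
conditions on the zeros of $\widehat T$ under which $f$ has compact
support whenever $f*T$ does. We derive their theorem from one
elementary estimate, which uses only the inequality of H\"older and
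the theorem of Plancherel. Their second condition, that the zeros be
simple, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Two classical results show that mild decay can force a solution of an
equation to vanish near infinity. By Rellich's theorem \cite{R}, a
solution of $\Delta f+f=g$ with $g$ compactly supported vanishes near
infinity if $R^{-1}\int_{|x|<R}|f|^2\to0$. By a theorem of Sitaram
\cite{S}, an integrable function has compact support if its convolution
with the indicator function of a ball does.

Both concern an equation $f*T=g$ with $T$ and $g$ compactly supported.
Differential operators were studied by Treves \cite{T}, Littman
\cite{L} and H\"ormander \cite{H1}. The case of general $T$ and
$f\in L^p$ is the main theorem of Narayanan and Samanta
\cite[Theorem 2.1]{NS}. Their proof has three stages: $\widehat
g/\widehat T$ is entire, it equals $\widehat f$, and it is the Fourier
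transform of a compactly supported function. The first stage uses a
truncation of $f$ along selected radii, a decay estimate for spherical
averages of Fourier transforms of surface measures, and a division
lemma. The second uses the theorem of Agranovsky and Narayanan
\cite{AN} on Fourier transforms carried by manifolds.

We keep this outline and the last stage, but obtain both of the first
two stages from a single observation (Lemma \ref{bump}): \emph{the
pairing of $\widehat f$ with a bump of height $1$ and thickness $\eps$
along a hypersurface tends to zero with $\eps$.} A bump placed beside
the hypersurface would detect a pole of $\widehat g/\widehat T$. A bump
placed over it would detect a part of $\widehat f$ supported there. No
truncation, decay estimate or uniqueness theorem is required, and
multiple zeros and singular real zeros need no separate treatment. We
do not discuss the results of \cite{NS} on symmetric spaces.

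The devices we use have precedents. Thin cutoffs are a standard tool in
uniqueness problems, in the tradition of Beurling \cite{B} and Agmon
and H\"ormander \cite{AH}. See \cite{GIZZ}, and \cite[Section 2]{CP},
where the endpoint exponent is reached by the same approximation by
$L^1$ functions as below. Our use of H\"older's inequality is the usual
proof of the Carlson--Beurling inequality. The induction on derivatives
in Lemma \ref{equal} is modelled on the familiar proof that the zeros
of an analytic function form a null set \cite{Mi}. It takes the place
of a stratification of the real zero set (as in \cite{D}) or of an
assumption on its singular points (as in \cite[Theorem 3.1]{IP}, on the
torus). Multiple zeros were already allowed in \cite{NS} when $p\le2$,
when $T$ is radial, and in Remark 2.5 there, which refers to
H\"ormander.

We close the introduction with two classical facts, both also used in
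\cite{NS}. An entire function is of \emph{exponential type} if it is
$O(e^{A|z|})$ for some $A$. The Fourier transform of a compactly
supported distribution is such a function.

\begin{thm}\label{classical}
{\rm\textbf{(i)}} {\rm(Lindel\"of, Malgrange \cite{Ma})} If
$F\not\equiv0$ and $G$ are entire functions of exponential type on
$\C^n$ and $G/F$ is entire, then $G/F$ is of exponential type.

{\rm\textbf{(ii)}} {\rm(Paley, Wiener; see \cite[Chapter VII, \S8]{Sc})}
If $h\in L^1(\R^n)$ and $\widehat h$ extends to an entire function of
exponential type, then $h$ has compact support.
\end{thm}

\section{Support theorems on $\R^n$}

We write $\widehat h(\xi)=\int h(x)e^{-ix\cdot\xi}\,dx$, so that
$\langle\widehat f,\psi\rangle=\int f\widehat\psi$ for test functions
$\psi$. Let $Z\subset\C^n$ be the zero set of an entire function that
is not identically zero. Let $\Reg Z$ be the set of points near which
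$Z$ is a complex hypersurface, and let $\Sing Z=Z\setminus\Reg Z$. The
irreducible components of $Z$ are the closures of the connected
components of $\Reg Z$. The set $\Sing Z$ is analytic of codimension at
least two, so every holomorphic function on $\C^n\setminus\Sing Z$
extends to an entire function. For these facts see \cite{C}. As usual,
the dimension of a real analytic set is the largest dimension of a real
analytic submanifold contained in it.

\begin{thm}\label{main}
Let $T\neq0$ be a compactly supported distribution on $\R^n$, and let
$f\in L^p(\R^n)$ with $1\le p\le\frac{2n}{n-1}$, $p<\infty$. Assume that
\begin{itemize}
\item[\textbf{(a)}] $\dim_\R(V\cap\R^n)=n-1$ for every irreducible
component $V$ of the zero set of $\widehat T$ in $\C^n$.
\end{itemize}
If $g=f*T$ has compact support, then so does $f$.
\end{thm}

This is \cite[Theorem 2.1]{NS} without its hypothesis \textbf{(b)},
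that $\nabla\widehat T\ne0$ at the real regular points of the zero set.
The condition $p<\infty$ matters only for $n=1$, where $T=\delta'$,
$f=1$ shows that it is necessary.

Until the end of the proof, $f$, $T$ and $g$ are as in the theorem. We
put $F=\widehat T$, $G=\widehat g$ and $Z=\{F=0\}\subset\C^n$. Then
\begin{equation}\label{eq}
F\widehat f=G\qquad\text{on }\R^n
\end{equation}
in the sense of distributions. There are three lemmas, and the first
contains the only estimate.

\begin{lem}\label{bump}
Let $t$ be a smooth real function on an open set $U\subset\R^n$, with
$\nabla t\neq0$ on $U$. For all $\chi\in C_c^\infty(U)$ and
$\theta\in C_c^\infty(\R)$,
\[
\langle\widehat f,\;\chi\,\theta(t/\eps)\rangle\longrightarrow0
\qquad\text{as }\eps\to0^+.
\]
\end{lem}

\begin{proof}
Put $\psi=\chi\,\theta(t/\eps)$ and $w(x)=1+\eps|x|$, with $0<\eps<1$.
Constants below do not depend on $\eps$. Since $t$ is locally a
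coordinate, $\supp\psi$ has measure at most $C\eps$. Also
$|\psi|+\eps|\nabla\psi|\le C$. Hence
\[
\|\widehat\psi\|_\infty\le C\eps,\qquad
\|w\widehat\psi\|_2\le C\eps^{1/2},\qquad
\|w^{-1}\|_{2n}=C\eps^{-1/2},
\]
the second by Plancherel's theorem and the third by scaling. Let
$q=\frac{2n}{n-1}$, so that $\frac1q+\frac12+\frac1{2n}=1$. Write
$f=f_1+f_2$ with $f_1=f\,\mathbf 1_{\{|f|>\delta\}}\in L^1$. By
H\"older's inequality,
\[
\Big|\int f\widehat\psi\,\Big|
\le\|f_1\|_1\|\widehat\psi\|_\infty
 +\|f_2\|_q\|w\widehat\psi\|_2\|w^{-1}\|_{2n}
\le C\eps\|f_1\|_1+C\|f_2\|_q .
\]
Let $\eps\to0$ and then $\delta\to0$. Since $p\le q$, we have
$\|f_2\|_q\to0$ by dominated convergence (trivially if $q=\infty$).
\end{proof}

\begin{lem}\label{entire}
The quotient $H=G/F$ extends to an entire function.
\end{lem}

\begin{proof}
We may assume $G\not\equiv0$. Let $W$ be a connected component of
$\Reg Z$. As $\Sing Z$ is removable, it suffices to extend $H$ across
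$W$. It even suffices to do so near one point of $W$. Indeed, in a
coordinate polydisc where $Z=\{t=0\}$, the Laurent coefficients of $H$
in $t$ are holomorphic in the other variables. If those of negative
index vanish on an open set, they vanish identically. So the points of
$W$ near which $H$ extends form an open and closed subset of $W$.

By \textbf{(a)}, after a permutation of the coordinates,
$\overline W\cap\R^n$ contains a real analytic graph
$M=\{\xi_n=\varphi(\xi')\}$. Extend $\varphi$ holomorphically and put
$t=z_n-\varphi(z')$. Then $(z',t)$ are holomorphic coordinates near a
point of $M$. Factor out the highest powers of $t$:
\[
F=t^m a,\qquad G=t^{l}\,b .
\]
The holomorphic function $(ab)|_{t=0}$ of $z'$ is not identically zero,
so it is nonzero at some real $z'$. This gives a point $\xi_0\in M$
with a neighbourhood in which $a$ and $b$ have no zeros. There
$Z=\{t=0\}$, so $\xi_0\in\overline W\cap\Reg Z=W$, and
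\[
H=c\,t^{-k},\qquad c=b/a,\quad k=m-l .
\]

Suppose $k\ge1$. Take a test function $\chi\ge0$ supported close to
$\xi_0$, with $\chi(\xi_0)>0$, and a nonzero $\theta\ge0$ in
$C_c^\infty((0,\infty))$. By \eqref{eq}, $\widehat f=c\,t^{-k}$ on the
side $t>0$ near $\xi_0$. The substitution $t=\eps s$ therefore gives
\begin{align*}
\langle\widehat f,\;c^{-1}t^{k-1}\chi\,\theta(t/\eps)\rangle
&=\iint\chi\big(\xi',\varphi(\xi')+\eps s\big)\,
  \theta(s)\,\frac{ds}{s}\,d\xi'\\
&\longrightarrow
\int\chi\big(\xi',\varphi(\xi')\big)\,d\xi'\int\theta(s)\,\frac{ds}{s}
\;>\;0 .
\end{align*}
Since $c^{-1}t^{k-1}\chi$ is a test function, this contradicts Lemma
\ref{bump}. Hence $k\le0$, and $H$ is holomorphic near $\xi_0$.
\end{proof}

\begin{lem}\label{equal}
$\widehat f=H$ on $\R^n$.
\end{lem}

\begin{proof}
Let $S$ be the support of the distribution $v=\widehat f-H$. We claim
that \emph{if a real $t\in C^\infty(\R^n)$ vanishes on $S$, then so
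does $\nabla t$.} Let $U=\{\nabla t\neq0\}$ and
$\chi\in C_c^\infty(U)$, and take $\theta\in C_c^\infty(\R)$ equal to
$1$ near $0$. Then $\theta(t/\eps)=1$ near $S$, so
\[
\langle v,\chi\rangle
=\langle\widehat f,\;\chi\,\theta(t/\eps)\rangle
 -\int H\chi\,\theta(t/\eps)\,d\xi .
\]
As $\eps\to0$, the first term tends to zero by Lemma \ref{bump}, and
the second is $O(\eps)$. Thus $v=0$ on $U$, which is the claim.

By \eqref{eq}, $Fv=0$, so $\operatorname{Re}F$ and
$\operatorname{Im}F$ vanish on $S$. By the claim and induction, so do
all their derivatives. Since $F$ is analytic and not identically zero,
$S$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By the last two lemmas and Theorem \ref{classical}(i), $\widehat f$ is
the restriction of an entire function $H$ of exponential type. We
conclude as in \cite{NS}. Take a Schwartz function $\rho\neq0$ with
$\widehat\rho\in C_c^\infty(\R^n)$. Then $\rho f\in L^1$, and its
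Fourier transform $(2\pi)^{-n}\,\widehat\rho*H$ is also entire of
exponential type. By Theorem \ref{classical}(ii), $\rho f$ has compact
support. Since $\rho$ is real analytic, it is nonzero almost
everywhere, so $f$ has compact support.
\end{proof}

\begin{rem}
No difficulty is hidden in Theorem \ref{classical}(i). For
completeness, here is the standard proof. Translating and multiplying
by a constant, assume $F(0)=1$, and choose $A>0$ with
$|F(z)|,|G(z)|\le e^{A(1+|z|)}$. Fix $z\in\C^n$ and put $r=1+|z|$,
$L=3Ar$. On the ball $B(0,2r)\subset\C^n$ we have $\log|G|\le L$ and
$L-\log|F|\ge0$. Since $\log|F|$ is subharmonic, $L-\log|F|$ has mean
at most $L$ on this ball, and hence at most $4^nL$ on the smaller ball
$B(z,r)$. There the subharmonic function $\log|H|$ is at most
$L-\log|F|$. So $\log|H(z)|\le4^nL=3\cdot4^nA(1+|z|)$.
\end{rem}

Theorem \ref{main} also contains the case $p\le2$ treated separately in
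\cite[Theorem 2.6]{NS}. We finish with the radial case
\cite[Theorems 2.7 and 2.8]{NS}, for which $T$ need not be positive. If
$T$ is radial, then $\widehat T(z)=G_T(s)$, where
$s^2=z_1^2+\dots+z_n^2$ and $G_T$ is an even entire function. We use
the Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{H2}: for compactly
supported distributions,
$\ch\supp(f*T)=\ch\supp f+\ch\supp T$, where $\ch$ denotes the convex
hull.

\begin{thm}
Let $T$ be a compactly supported radial distribution such that all
zeros of $G_T$ are real and nonzero, and let
$R_1=\max\{|x|:x\in\supp T\}$. Let $f\in L^p(\R^n)$ with $p$ as in
Theorem \ref{main}. If $f*T$ is supported in $\{|x|\le R_2\}$, then $f$
is supported in $\{|x|\le R_2-R_1\}$.
\end{thm}

\begin{proof}
The irreducible components of the zero set of $\widehat T$ are the
quadrics $z_1^2+\dots+z_n^2=\lambda^2$ with $G_T(\lambda)=0$ (the
points $\pm\lambda$ if $n=1$). Each contains a real sphere (or is a
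real point), so \textbf{(a)} holds and $f$ has compact support. Since
$\ch\supp T$ is the closed ball of radius $R_1$, the Titchmarsh--Lions
theorem gives $|x|+R_1\le R_2$ for every $x\in\supp f$.
\end{proof}

\end{document}
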